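\documentclass[aps,prl,onecolumn]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\rmd}{{\rm d}}
\newcommand{\rmi}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Exact fidelity decay for partially broken time-reversal symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A weak magnetic field applied to a time-reversal invariant chaotic system produces a freeze of fidelity. We drop the assumption that the unperturbed system is invariant. A supersymmetric calculation gives the average fidelity amplitude for two Hamiltonians anywhere in the orthogonal--unitary or symplectic--unitary crossover, at all times and perturbation strengths. In the orthogonal--unitary case, a purely magnetic perturbation leads to exponential rather than Gaussian decay at long times, at any finite background field. The rate is the geometric mean of two golden rule rates. It vanishes when the field is reversed, and the freeze is then permanent.
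\end{abstract}

\maketitle

Fidelity, the overlap of two states evolved from the same initial condition with different Hamiltonians, is a standard measure of the stability of quantum motion~\cite{Peres,review}. For chaotic systems it is described by random matrix theory, both in linear response~\cite{GPS} and exactly~\cite{SS}. Beyond the Heisenberg time a generic perturbation causes Gaussian decay, which is due to its diagonal elements in the unperturbed eigenbasis. If these vanish, fidelity stays on a plateau for a long time. This is the quantum freeze~\cite{PZ}.

Gorin {\it et al.}~\cite{GKPSSZ} showed that the freeze occurs when a Hamiltonian from the Gaussian orthogonal ensemble (GOE) is perturbed by an imaginary antisymmetric matrix, and they gave the exact fidelity amplitude for that case (derived in Ref.~\cite{SK}). Kohler, Nagao and St\"ockmann~\cite{KNS} added a symmetry preserving part to the perturbation and treated the symplectic ensemble, starting from the parametric level correlations of Taniguchi {\it et al.}~\cite{THSA}. In these fidelity formulas one of the two Hamiltonians is exactly time-reversal invariant. They do not apply if a field is present from the start.

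In this letter both Hamiltonians lie at arbitrary points of the crossover~\cite{PM,AIE} to the Gaussian unitary ensemble (GUE). We obtain the fidelity amplitude as a double integral of elementary functions with four parameters. The GOE and GUE formulas of Refs.~\cite{SS,GKPSSZ,SK,KNS} are special cases. We then determine the long-time behavior and extend the formula to the symplectic case. The reduction to the supersymmetric $\sigma$ model at large matrix dimension, and its polar integration measure, are taken from Refs.~\cite{Efetov,VWZ}. The result is thus exact in the same sense as that of Ref.~\cite{GKPSSZ}. The remaining steps are carried out below.

We consider two $N\times N$ Hamiltonians
\begin{equation}\label{model}
H_j=H_0+S_j+A_j\,,\qquad j=1,2\,.
\end{equation}
Here $H_0$ is a GOE matrix with unit mean level spacing at the band center, $S_j$ is real symmetric, and $A_j$ is imaginary antisymmetric. The perturbations may be fixed matrices, or Gaussian matrices independent of $H_0$. Their norms and traces are $o(N)$, and the limits
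\begin{equation}\label{cov}
\kappa_{ij}=\lim_{N\to\infty}\frac{4\pi^2}{N^2}\Tr S_iS_j\,,\qquad
\alpha_{ij}=\lim_{N\to\infty}\frac{4\pi^2}{N^2}\Tr A_iA_j
\end{equation}
are assumed to exist. The four relevant parameters are $\alpha_{11}$, $\alpha_{22}$, $\alpha\equiv\alpha_{12}$ and $\kappa=\kappa_{11}+\kappa_{22}-2\kappa_{12}$. We also use the nonnegative combinations
\begin{equation}
a=\tfrac12(\alpha_{11}+\alpha_{22})\,,\qquad
d=\alpha_{11}\alpha_{22}-\alpha^2\,,\qquad
\eps_\pm=2(a\pm\alpha)\,.
\end{equation}
Thus $\eps_\pm$ measures the strength of $A_1\pm A_2$. For a single magnetic field that takes the scaled values $b_1$ and $b_2$, we have $\alpha_{ij}=b_ib_j$, $d=0$ and $\eps_\pm=(b_1\pm b_2)^2$.

With time in units of the Heisenberg time, the average fidelity amplitude is
\begin{equation}\label{deff}
f(t)=\Big\la\frac1{N_E}{\sum_\mu}'\,
\la\mu|e^{2\pi\rmi H_2t}\,e^{-2\pi\rmi H_1t}|\mu\ra\Big\ra\,.
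\end{equation}
The sum runs over $N_E$ eigenstates of $H_1$ at the band center, with $1\ll N_E\ll N$. It is equivalent to an average over random initial states in that window.

Linear response suggests that the freeze is fragile. In a normalized state $\psi$, the diagonal element of a random antisymmetric perturbation has a variance proportional to $1-|\psi^T\psi|^2$. This vanishes for real $\psi$, but not once a background field makes the eigenvectors complex. The correlation integral then regains its $t^2$ term, and exponentiation predicts Gaussian decay. We shall see that this prediction fails at long times.

To state the exact result, let $x=XY-2t$ and define
\begin{align}
m&=\tfrac14(1-x^2)\,, & r&=\tfrac14(X^2-Y^2)\,,\notag\\
w&=\tfrac14(X^2+Y^2+x^2-1-2XYx)\,, & \tilde w&=w+XYx\,,\label{vars}\\
g_+&=\tfrac14(2X^2Y^2-X^2-Y^2-x^2+1)\,, & g_-&=\tfrac14(X^2+Y^2-x^2-1)\,.\notag
\end{align}
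For $N\to\infty$, all $t>0$ and all values of the parameters,
\begin{equation}\label{main}
f(t)=\frac12\iint\limits_{X,Y\ge1,\ |x|\le1}\frac{\rmd X\,\rmd Y}{w^2}\;
\cD\big(e^{-\cE}\,\Phi\big)\,,\qquad
\cD=\frac{\partial}{\partial\alpha}-2\frac{\partial}{\partial\kappa}\,,
\end{equation}
where
\begin{align}
\cE&=\tfrac12\kappa\,g_++a\,g_--\alpha\,r\,,\label{expo}\\
\Phi&=(1+2aw)\,(m\cosh\alpha m-r\sinh\alpha m)
+w\,(\alpha_{11}\alpha_{22}\,w+\alpha^2\tilde w)\,\frac{\sinh\alpha m}{\alpha}\,.\label{Phi}
\end{align}
Derivatives are taken at fixed $\alpha_{11}$ and $\alpha_{22}$, so that $\cD(e^{-\cE}\Phi)=e^{-\cE}[(g_++r)\Phi+\partial_\alpha\Phi]$.

Without a background field, $\alpha_{11}=\alpha=0$ and $\alpha_{22}=\eps$, the last bracket equals $g_+m(1+\eps w)$. The substitution $u=(XY-1)/2$, $v^2=(X^2-1)(Y^2-1)/4$ gives $g_\pm=t(2u+1-t)\pm v^2$ and $w=t^2-v^2$. On each side of the line $X=Y$ we have $\rmd X\rmd Y=2v\,\rmd u\,\rmd v/|r|$. Hence
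\begin{equation}\label{old}
f(t)=2\int_{\max(0,t-1)}^t\!\rmd u\int_0^u\!
\frac{v\,\rmd v\;(t-u)(1-t+u)\,[1+\eps(t^2-v^2)]\,g_+}
{\sqrt{[u^2-v^2][(u+1)^2-v^2]}\;(t^2-v^2)^2}\;
e^{-(\kappa g_++\eps g_-)/2}\,.
\end{equation}
This is the orthogonal result of Ref.~\cite{KNS}. For $\kappa=0$ it is that of Ref.~\cite{GKPSSZ}, and for $\eps=0$ that of Ref.~\cite{SS}.

We derive Eq.~(\ref{main}) in three steps. The first relates $f$ to the cross form factor $\cK$ of the two spectra. Let $G_j=(z_j-H_j)^{-1}$, with ${\rm Im}\,z_1>0>{\rm Im}\,z_2$ and $z_j$ of order one. Spectral decomposition and local stationarity of the spectrum give
\begin{equation}\label{laplace}
\la\Tr G_1G_2\ra=4\pi^2\!\int_0^\infty\!\rmd t\,e^{2\pi\rmi(z_1-z_2)t}f(t)\,,\qquad
\la\Tr G_1\Tr G_2\ra=\pi^2+4\pi^2\!\int_0^\infty\!\rmd t\,e^{2\pi\rmi(z_1-z_2)t}\,\cK(t)\,,
\end{equation}
where the second equation defines $\cK$. Add to $H_j$ auxiliary GUE matrices $W_j$ with $\la(W_i)_{\mu\nu}(W_j)_{\nu\mu}\ra=\theta_{ij}/2\pi^2$. This shifts both $\kappa_{ij}$ and $\alpha_{ij}$ by $\theta_{ij}$. Gaussian integration by parts yields
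\begin{equation}
2\pi^2\,\frac{\partial}{\partial\theta_{12}}\la\Tr G_1\Tr G_2\ra
=\la\Tr G_1^2G_2^2\ra=\partial_{z_1}\partial_{z_2}\la\Tr G_1G_2\ra\,.
\end{equation}
We shall find that $\cK$ depends on $\kappa_{ij}$ only through $\kappa$. Letting $\theta_{ij}\to0$ therefore gives
\begin{equation}\label{ward}
2t^2f(t)=\cD\,\cK(t)\,.
\end{equation}
Differential relations of this type, including versions for broken symmetry, go back to Refs.~\cite{TSA,KSP,KNS}. The correlator of Ref.~\cite{THSA} corresponds to $\cK$ on the surface $d=0$. This is not enough to evaluate Eq.~(\ref{ward}): since $\cD d=-2\alpha$, the derivative leaves that surface whenever both fields are nonzero. Even for a single field we need $\cK$ for a general matrix $\alpha_{ij}$.

The second step is the reduction to the $\sigma$ model~\cite{Efetov,VWZ}. For $N\to\infty$ the average over $H_0$ becomes an integral over the GOE saddle point manifold. Its elements are $8\times8$ supermatrices $Q$ with $Q^2=1$ and $4\times4$ blocks $Q_{ij}$. The weight is ${\rm Sdet}^{-1/2}[1+(\pi/\rmi N)(\hat z-\cV)Q]$, where $\hat z={\rm diag}(z_1,z_2)$ and $\cV={\rm diag}(S_1+\tau A_1,S_2+\tau A_2)$. The $4\times4$ matrix $\tau$ equals $+1$ on the integration fields and $-1$ on their complex conjugates. In the logarithm of the weight, the term of order $l\ge3$ in $\cV$ carries a factor $(\|\cV\|/N)^{l-2}$ and vanishes in the limit. We are left with
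\begin{align}
\la\Tr G_1\Tr G_2\ra&\propto\int\rmd Q\,\Str(kQ_{11})\,\Str(kQ_{22})\,e^{-\Sigma}\,,\label{sigma}\\
\Sigma&=-\frac{\rmi\pi}{2}\Str\hat zQ+\frac1{16}\sum_{i,j}
\big[\kappa_{ij}\Str Q_{ij}Q_{ji}+\alpha_{ij}\Str\tau Q_{ij}\tau Q_{ji}\big]\,.\notag
\end{align}
Here $k$ projects on the fermionic components, and $\Str$ counts the bosonic block with a plus sign.

The standard polar coordinates are
\begin{equation}
Q_{11}=T_1cT_1^{-1},\quad Q_{22}=-T_2cT_2^{-1},\quad
Q_{12}=T_1sT_2^{-1},\quad Q_{21}=T_2sT_1^{-1},\qquad c^2+s^2=1\,,
\end{equation}
with $T_j\in{\rm UOSp}(2|2)$. The matrix $c$ has the bosonic eigenvalues $c_\pm=XY\pm\sqrt{(X^2-1)(Y^2-1)}$, where $X\ge Y\ge1$, and a doubly degenerate fermionic eigenvalue $x\in[-1,1]$. The corresponding eigenvalues of $s$ are $s_\pm=\rmi\sqrt{c_\pm^2-1}$ and $s_0=\sqrt{1-x^2}$. The measure is proportional to $(m/w^2)\,\rmd X\rmd Y\rmd x$ times the Haar measures of $T_1$ and $T_2$. A boundary term at $c=1$ supplies the constant $\pi^2$ in Eq.~(\ref{laplace}).

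From Eq.~(\ref{vars}) one verifies
\begin{gather}
\Str c^2=8g_+\,,\qquad c_+c_--x^2=4g_-\,,\qquad (c_+-x)(c_--x)=4w\,,\notag\\
s_0^2=4m\,,\qquad s_+s_-=-4r\,,\qquad s_+^2+s_-^2=8(m-g_+)\,,\qquad
r^2+2mg_+-m^2=w\tilde w\,.\label{dict}
\end{gather}
We set $\Str c=2(XY-x)=4t$ and $\tau_j=T_j^{-1}\tau T_j$. Since $\Str s^2=-\Str c^2$, the action becomes
\begin{equation}\label{action}
\Sigma=-2\pi\rmi(z_1-z_2)t+\tfrac12\kappa g_+
+\tfrac1{16}\big[\alpha_{11}\Str(c\tau_1)^2+\alpha_{22}\Str(c\tau_2)^2+2\alpha\Str s\tau_1s\tau_2\big]\,.
\end{equation}
Comparison with Eq.~(\ref{laplace}) identifies $t$ as the time.

The third step is the integration over $T_1$ and $T_2$. The action is unchanged by $T_j\to hT_j$, with $h$ in the subgroup ${\rm U}(1|1)$ that commutes with $\tau$. We may therefore replace $k$ by $\int\rmd h\,h^{-1}kh$. By Schur's lemma this is a multiple of the identity on each eigenspace of $\tau$. The two multiples agree, because transposition exchanges the eigenspaces and preserves $k$. Each source factor in Eq.~(\ref{sigma}) thus reduces to a constant times $\Str c=4t$.

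It remains to average $e^{-\Sigma}$ over the orbits of $\tau_1$ and $\tau_2$. Each orbit has two connected components, exchanged by $\tau_j\to-\tau_j$. Take a basis with the bosonic components first and $\tau={\rm diag}(1,-1,1,-1)$. Conjugating $\tau$ with the exponential of the two odd generators that anticommute with it, and then with $R_j\in{\rm SU}(2)$, we obtain one component:
\begin{equation}\label{orbit}
\tau_j=\begin{pmatrix}1&0\\0&R_j\end{pmatrix}
\begin{pmatrix}
1+n_j&0&0&\xi_j\\
0&-1-n_j&-\eta_j&0\\
0&-\xi_j&1-n_j&0\\
-\eta_j&0&0&-1+n_j
\end{pmatrix}
\begin{pmatrix}1&0\\0&R_j^{-1}\end{pmatrix},\qquad n_j=\tfrac12\xi_j\eta_j\,,
\end{equation}
where $\xi_j$ and $\eta_j$ anticommute. By ${\rm SU}(2)$ invariance the measure is $\rmd R_j\,\rmd\xi_j\rmd\eta_j$ times a linear function of $n_j$.

This function need not be computed. The integral of $\tau_j$ commutes with the connected supergroup, so it is a multiple of the identity. Its fermionic block vanishes after integration over $R_j$, and hence the whole integral vanishes. The first entry then gives $\la1+n_j\ra=0$. The normalized average therefore consists of averaging over $R_j$, dropping all terms odd in $(\xi_j,\eta_j)$, and replacing $n_j$ by $-1$ in the expanded integrand.

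In this basis the fermionic blocks of $c$ and $s$ are scalar. The bosonic block of $s$ is $p+q\sigma_x$, with the Pauli matrix $\sigma_x$ and $p\pm q=s_\pm$, and that of $c$ has the same form. Let $(\zeta,\omega)$ be the first row of $R_1^{-1}R_2$. Then $y=|\zeta|^2-|\omega|^2$ is uniformly distributed on $[-1,1]$. Multiplying out and using Eq.~(\ref{dict}), we find
\begin{align}
\Str(c\tau_j)^2&=2(c_+c_--x^2)+4n_j(c_+-x)(c_--x)=8g_-+16\,w\,n_j\,,\notag\\
\Str s\tau_1s\tau_2&=-8r(1+n_1)(1+n_2)-8my(1-n_1)(1-n_2)+\cB\,,\notag\\
\cB&=2s_0\big[p\,(\zeta\,\eta_1\xi_2-\bar\zeta\,\xi_1\eta_2)+q\,(\bar\omega\,\xi_1\xi_2+\omega\,\eta_1\eta_2)\big]\,,\label{traces}\\
\cB^2&=-32s_0^2\,(p^2|\zeta|^2+q^2|\omega|^2)\,n_1n_2=256\,m\,(g_+-m+ry)\,n_1n_2\,.\notag
\end{align}
Apart from the factor $e^{2\pi\rmi(z_1-z_2)t}$, the average of $e^{-\Sigma}$ over the anticommuting variables is thus $e^{-\cE+\alpha my}\,\Pi(y)$, with
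\begin{align}
\Pi(y)&=\prod_{j=1,2}\big[1+\alpha_{jj}w-\alpha(r-my)\big]+\alpha(r+my)+2\alpha^2m\,(g_+-m+ry)\notag\\
&=(1+2aw)(1+\alpha my-\alpha r)+w\,(\alpha_{11}\alpha_{22}w+\alpha^2\tilde w)
+\big[2\alpha my+\alpha^2m^2(y^2-1)\big]\,.\label{Pi}
\end{align}
The last bracket times $e^{\alpha my}$ is $\alpha m\,\partial_y[(y^2-1)e^{\alpha my}]$ and integrates to zero. Moreover $(1+\alpha my)e^{\alpha my}=\partial_y(ye^{\alpha my})$. It follows that
\begin{equation}
\frac m2\int_{-1}^1\rmd y\;e^{\alpha my}\,\Pi(y)=\Phi\,.
\end{equation}
Changing the component of one orbit reverses the sign of $\alpha$. In $e^{-\cE}\Phi$ this is equivalent to $X\leftrightarrow Y$, so the sum over components removes the restriction $X\ge Y$. We arrive at
\begin{equation}\label{K}
\cK(t)=t^2\iint\limits_{X,Y\ge1,\ |x|\le1}\frac{\rmd X\,\rmd Y}{w^2}\;e^{-\cE}\,\Phi\,.
\end{equation}
The overall constant does not depend on the perturbations. We have fixed it at zero perturbation, where Eq.~(\ref{K}) is Efetov's integral for the GOE form factor. Equations~(\ref{ward}) and (\ref{K}) give Eq.~(\ref{main}).

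We now turn to the limiting behavior. Put $P=XY=2t+x$ and $X/Y=e^{\varphi}$, so that
\begin{equation}
\rmd X\rmd Y=\tfrac12\rmd x\,\rmd\varphi\,,\qquad
r=\tfrac12P\sinh\varphi\,,\qquad w=\tfrac12P(\cosh\varphi-x)-m\,.
\end{equation}
Then $\partial_\varphi w=r$ and $2\partial_\varphi\cE=(2a-\kappa)r-\alpha(w+\tilde w+2m)$. These relations imply
\begin{gather}
\frac{e^{-\cE}\Phi}{w^2}=2\,\partial_\varphi\Big(\frac{e^{-\cE}\sinh\alpha m}{w}\Big)+\frac{e^{-\cE}\Psi}{w^2}\,,\notag\\
\Psi=m\cosh\alpha m+r(1-\kappa w)\sinh\alpha m
+2mw\,(a\cosh\alpha m-\alpha\sinh\alpha m)+d\,w^2\,\frac{\sinh\alpha m}{\alpha}\,.\label{Psi}
\end{gather}
Since $w=t^2$ on the edges $X=1$ and $Y=1$, we obtain
\begin{equation}\label{split}
f=\frac1{2t^2}\int\rmd x\;\cD\Big[e^{-\cE}\sinh\alpha m\Big]_{X=1}^{Y=1}
+\frac14\iint\rmd x\,\rmd\varphi\;e^{-\cE}\,\frac{(g_++r)\Psi+\cD\Psi}{w^2}\,,
\end{equation}
where $g_++r=(P^2-Y^2)/2+m$.

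A first check is the limit $a\to\infty$ at fixed $\kappa$ and $\eps_-$. The double integral is confined to $Y-1={\cal O}(1/a)$ and vanishes, as does the edge term at $X=1$. On the edge $Y=1$ we have $\cE=(\kappa+\eps_-)t(t+x)/2+\alpha m$. Therefore
\begin{equation}
f\to\frac1{2t}\int_{\max(-1,1-2t)}^1\rmd x\,(t+x)\,e^{-(\kappa+\eps_-)t(t+x)/2}\,,
\end{equation}
which is the GUE result of Ref.~\cite{SS}.

At fixed parameters and long times there are three cases. The first is $\kappa>0$. From $a\ge|\alpha|$, $g_-\ge|r|+m$ and $g_+\ge t(t-1)$ we get $\cE-|\alpha|m\ge\kappa t(t-1)/2$. Hence $|f|$ is bounded by a power of $t$ times $e^{-\kappa t(t-1)/2}$, and the decay is at least Gaussian.

The second case is a purely magnetic perturbation, $\kappa=0$, with $\eps_\pm>0$. Define
\begin{equation}\label{Gamma}
\Gamma=\sqrt{a^2-\alpha^2}=\tfrac12\sqrt{\eps_+\eps_-}\,,\qquad
\Gamma\cosh\varphi_0=a\,,\qquad\Gamma\sinh\varphi_0=\alpha\,.
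\end{equation}
Then $\cE=\frac12\Gamma P\cosh(\varphi-\varphi_0)-a(1+x^2)/4$. The edge terms in Eq.~(\ref{split}) decay as Gaussians in $t$, and the $\varphi$ integral is dominated by $\varphi_0$. There $w\simeq t(a-\Gamma x)/\Gamma$, $r\simeq t\alpha/\Gamma$ and $g_++r\simeq2t^2$, while $\cD\Psi$ is subleading. Laplace's method gives
\begin{equation}\label{tail}
f(t)\simeq\sqrt{\frac{\pi\Gamma t}{2}}\;e^{-\Gamma t}\times
\begin{cases}C_0&:\ d=0\,,\\ C_1\,t&:\ d>0\,,\end{cases}
\end{equation}
with
\begin{align}
C_0&=\int_{-1}^1\rmd x\;e^{a(1+x^2)/4-\Gamma x/2}
\left[\frac{\alpha\sinh\alpha m}{(a-\Gamma x)^2}
+\frac{2m\,(a\cosh\alpha m-\alpha\sinh\alpha m)}{a-\Gamma x}\right],\notag\\
C_1&=\frac d\Gamma\int_{-1}^1\rmd x\;e^{a(1+x^2)/4-\Gamma x/2}\;\frac{\sinh\alpha m}{\alpha}\,.
\end{align}
For $\alpha=0$ the denominator $a-\Gamma x$ vanishes at $x=1$, but the neglected term $m/w^2$ only contributes a relative correction of order $t^{-1}\ln t$.

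Both integrands are positive, so $\Gamma$ is the true decay rate. It is the geometric mean of $\eps_-/2$ and $\eps_+/2$, the golden rule rates for the echo of $H_1$ with $H_2$ and with the time reverse of $H_2$. For a single field,
\begin{equation}
\Gamma=\tfrac12\,|b_1^2-b_2^2|\,.
\end{equation}
The asymptotic decay is exponential, although the perturbation now has diagonal elements.

For weak fields the whole decay curve has a closed form. Let $\kappa=0$ and $t\to\infty$ with $\alpha_{ij}t$ fixed. Then $\Psi\to m(1+\alpha r+2aw+dw^2)$, and Eq.~(\ref{split}) becomes
\begin{equation}\label{weak0}
f\to\frac12\int_{-\infty}^\infty\rmd\varphi\;e^{-\Gamma t\cosh(\varphi-\varphi_0)}
\Big[(1+\alpha t\sinh\varphi)\,h_2+2at\,h_1+\tfrac13d\,t^2\Big]\,,
\end{equation}
where $h_l=\int_{-1}^1m\,(\cosh\varphi-x)^{-l}\rmd x$. With $L=\ln\coth|\varphi/2|$ one has
\[
2h_1=\cosh\varphi-L\sinh^2\varphi\,,\qquad h_2=L\cosh\varphi-1=\partial_\varphi(L\sinh\varphi)\,.
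\]
Integration by parts replaces the term $1\cdot h_2$ by $tL\sinh\varphi\,(a\sinh\varphi-\alpha\cosh\varphi)$. All logarithms then cancel, and the bracket reduces to $\Gamma t\cosh(\varphi-\varphi_0)+d\,t^2/3$. In terms of modified Bessel functions,
\begin{equation}\label{weak}
f\to\Gamma t\,K_1(\Gamma t)+\tfrac13\,d\,t^2K_0(\Gamma t)\,.
\end{equation}
Without a background field, $d=0$ and $\Gamma=\eps/2$. This is the law that Ref.~\cite{GKPSSZ} deduced from the level curvature distribution~\cite{FS}. For a single weak field the curve keeps its shape, and the freeze ends at $t\sim2/|b_1^2-b_2^2|$.

A small change of a finite field is treated similarly. Let $\kappa=d=0$ and $t\to\infty$ with $a$ and $\eps_-t^2$ fixed. Now $Y$ is of order one, $r\simeq w\simeq t^2/Y^2$ and $\cD\Psi/w^2\to0$, while
\[
\cE\to\tfrac12a(Y^2-1)+am+\frac{\eps_-t^2}{2Y^2}\,,\qquad
\Psi\simeq w\,(\sinh am+2am\,e^{-am})\,.
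\]
With $J=\int_0^1e^{-a(1-x^2)/2}\rmd x$, the required integrals are
\begin{equation}\label{xint}
\int_{-1}^1\rmd x\;e^{-am}\sinh am=1-J\,,\qquad
\int_{-1}^1\rmd x\;e^{-am}(\sinh am+2am\,e^{-am})=aJ\,.
\end{equation}
The edge $Y=1$ and the double integral in Eq.~(\ref{split}) then give
\begin{equation}\label{thaw}
f\to(1-J)\,e^{-\eps_-t^2/2}+aJ\int_1^\infty Y\rmd Y\;
\exp\Big[-\frac a2(Y^2-1)-\frac{\eps_-t^2}{2Y^2}\Big]\,.
\end{equation}
For $\eps_-=0$ the two terms add up to one for every $a$, as they must. In this limit $f$ is the characteristic function of the level velocities, whose non-Gaussian distribution was found in Ref.~\cite{THSA}. The first term is Gaussian, and the second carries the exponential tail.

The third case is $\kappa=0$ and $\Gamma=0$. Apart from the trivial possibility $\eps_-=0$, this means $\eps_+=0$: the field is reversed, $b_2=-b_1$, and $H_2=H_1^T$. For $t\to\infty$ it is now $X$ that stays of order one, with $\cE=a(X^2-1)/2+am$ and $-r\simeq w\simeq t^2/X^2$. The function $\Psi$ has the same limiting form as above. However, $g_++r\simeq2t^2(1-X^{-2})$ and $\cD\Psi\simeq2w(r-w)\sinh\alpha m\simeq4w^2\sinh am$. The edge terms vanish in the limit, and Eq.~(\ref{xint}) yields
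\begin{equation}\label{plateau}
f(\infty)=J\,(1-aI)+2\,(1-J)\,I\,,\qquad
I=\int_1^\infty\frac{\rmd X}{X}\,e^{-a(X^2-1)/2}\,.
\end{equation}
Since $J<1$ and $aI<1$, the plateau is positive at every finite field. It behaves as $1-(a/6)\ln(1/a)$ for small $a$ and as $2/a$ for large $a$.

This permanent freeze has a simple origin. The Hamiltonians $H_1$ and $H_1^T$ have the same levels and complex conjugate eigenvectors. The time-independent part of Eq.~(\ref{deff}) is therefore the mean of the phase rigidity $|\psi^T\psi|^2$, whose distribution is known from Refs.~\cite{SI,LBB}. Equation~(\ref{main}) describes the entire approach to this value.

Finally, let $H_0$ belong to the Gaussian symplectic ensemble, with unit level density when both members of each Kramers pair are counted. Let $S_j$ be even and $A_j$ odd under time reversal. The action keeps the form (\ref{sigma}), but the bosonic and fermionic blocks exchange roles~\cite{Efetov}. The radial variables run over $|X|\le1$, $0\le Y\le1$, $x\ge1$, with measure $|m|/w^2$.

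The angular calculation is the same, except that every supertrace changes sign. This reverses $t$, $\kappa$ and $\alpha_{ij}$. The signs that arise from $|m|=-m$ and from $\cD$ cancel. The constant is fixed by $\cK(\infty)=2$ at zero perturbation, and we obtain
\begin{equation}\label{gse}
f(t)=\frac12\iint\limits_{|X|\le1,\ 0\le Y\le1,\ x\ge1}\frac{\rmd X\,\rmd Y}{w^2}\,
\Big[\cD\big(e^{-\cE}\Phi\big)\Big]_{\kappa\to-\kappa,\ \alpha_{ij}\to-\alpha_{ij}}\,,
\qquad x=XY+2t\,.
\end{equation}

Without a background field the integrand contains the factor $1-\eps w$. The preprint of Ref.~\cite{KNS} has a plus sign at this place and questions the minus sign of Ref.~\cite{THSA}. Perturbation theory confirms the minus sign. For $\kappa=0$ and $t\to\infty$ at fixed $\eps t^2$, Eq.~(\ref{gse}) gives $f\to(1-\eps t^2)e^{-\eps t^2/2}$. On the other hand, a weak field splits a Kramers pair into levels $\pm|{\bf h}|$, where ${\bf h}$ has three independent Gaussian components of variance $\eps/4\pi^2$. The average of $\cos(2\pi|{\bf h}|t)$ is exactly this function.

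We have obtained the exact average fidelity amplitude throughout the orthogonal--unitary and symplectic--unitary crossovers, with no symmetry required of either Hamiltonian. For the orthogonal--unitary crossover we have also classified the long-time behavior. The decay is at least Gaussian if the perturbation has a time-reversal invariant part of nonzero strength. Otherwise it is exponential with the rate (\ref{Gamma}), and it stops at the plateau (\ref{plateau}) if the field is reversed.

Physically, the freeze does not need exact time-reversal symmetry. For weak fields its lifetime is set by $|b_1^2-b_2^2|$, so a given change of field is least harmful when it is centered on zero. Microwave cavities with a magnetized ferrite operate in this crossover regime~\cite{Dietz}. Reversing the magnetization there would be a natural way to look for the plateau, within the time allowed by absorption.

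\end{document}
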